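\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\K}{\mathcal{K}}

\title{A short proof of the support theorem for exponential metrics of log-correlated Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

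\begin{document}

\maketitle

\begin{abstract}
Let $h$ be the log-correlated Gaussian field on $\R^d$, $d\geq 2$, with exponential metric $D_h$ and Gaussian multiplicative chaos measure $\mu_h$. Contreras Hip and Gwynne showed that $(D_h,\mu_h)$ has a positive chance of being close to any prescribed pair consisting of a length metric and a measure. We give a short proof of their theorem. The main observation is that the conformal modulus of a spherical shell does not change when a continuous function is added to $h$, so that it is deterministic by the Gaussian zero-one law. This allows distances to be made arbitrarily large at almost no cost in mass. The prescribed metric is then obtained by collapsing finitely many paths. The proof needs no white noise decomposition, first passage percolation or moment estimate, and it does not pass through Riemannian metrics.
\end{abstract}

\tableofcontents

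\section{Introduction}

Liouville quantum gravity (LQG) equips the plane with a random measure and a random metric, both obtained by exponentiating the Gaussian free field. For a log-correlated Gaussian field in dimension $d\geq 3$ the measure is defined in the same way \cite{RV,Ber}, and candidates for the metric were obtained as subsequential limits in \cite{DGZ}.

Contreras Hip and Gwynne \cite{CHG} proved a support theorem for this pair: it approximates any length metric and any measure, simultaneously, with positive probability. Their result is unconditional for $d=2$. For $d\geq 3$ it applies to any metric which satisfies a list of axioms.

This paper gives a shorter proof, in every dimension and from a subset of the same axioms. We fix one sample of the field and construct a continuous function whose addition brings the metric and the measure close to their targets. Apart from one use of a zero-one law, the construction is deterministic.

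\subsection{The field, the measure and the metric}

Fix $d\geq 2$ and $\gamma\in(0,\sqrt{2d})$. Let $\sigma$ be the uniform probability measure on the unit sphere $\Sigma=\p B_1(0)$. For $\phi\in C_c^\infty(\R^d)$, put $\nu_\phi=\phi\,dx-(\int\phi\,dx)\,\sigma$. The \textbf{log-correlated Gaussian field} with average zero on $\Sigma$ is the centered Gaussian random distribution $h$ with
\begin{equation}\label{eq:var}
\operatorname{Var}(h,\phi)=\iint\log\frac1{|x-y|}\,\nu_\phi(dx)\,\nu_\phi(dy)=c_d\int_{\R^d}|\widehat{\nu}_\phi(\zeta)|^2\,|\zeta|^{-d}\,d\zeta ,
\end{equation}
where $c_d>0$ is a constant. For fixed $r>0$ and $z\in\R^d$, the field $h(r\cdot+z)$ is a copy of $h$ plus a random constant. See \cite{LSSW} for background.

Let $\mu_h$ be the $\gamma$-Gaussian multiplicative chaos measure of $h$ \cite{RV,Ber}. It is a.s.\ locally finite and positive on nonempty open sets. A fixed Lebesgue-null set a.s.\ has $\mu_h$-mass zero. Almost surely, $\mu_{h+f}=e^{\gamma f}\mu_h$ for all continuous $f$. Finally, with $Q=d/\gamma+\gamma/2$, for fixed $r$ and $z$ we a.s.\ have $\mu_h(rA+z)=\mu_{h(r\cdot+z)+Q\log r}(A)$ for all Borel sets $A$.

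A \textbf{length metric} is a metric in which distances are infima of lengths of paths. Given such a metric $D$, a $D$-rectifiable path $P$ and a function $\rho\geq0$, we write $\int_P\rho\,dD$ for the integral of $\rho$ along $P$ with respect to $D$-length. A \textbf{weight} is a continuous function $\rho:\R^d\to(0,\infty)$, and for a weight $\rho$ we set
\[
(\rho\cdot D)(x,y)=\inf_{P:x\to y}\int_P\rho\,dD .
\]

\begin{defn}\label{def:metric}
An \textbf{exponential metric} with parameter $\xi>0$ is a measurable assignment $h\mapsto D_h$ with the following properties.
\begin{enumerate}[I.]
\item Almost surely, $D_h$ is a length metric on $\R^d$ inducing the Euclidean topology.
\item (Weyl scaling) Almost surely, $D_{h+f}=e^{\xi f}\cdot D_h$ for all continuous $f$.
\item (Coordinate change) For fixed $r>0$ and $z\in\R^d$, almost surely $D_h(rx+z,ry+z)=D_{h(r\cdot+z)+Q\log r}(x,y)$ for all $x,y\in\R^d$.
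\end{enumerate}
\end{defn}

These axioms are part of \cite[Definition 1.3]{CHG}. The topological condition in I is not on the numbered list there, but it is built into that paper's definition of Weyl scaling and is used in its Section 4. We also keep the standing assumption of \cite{CHG} that
\begin{equation}\label{eq:p}
p:=\gamma/\xi>d .
\end{equation}
For $d=2$ the LQG metric \cite{DDDF,GM} satisfies I--III, and $p$ is the dimension exponent $d_\gamma>2$ of \cite{DG}. See \cite{CHZ} for work towards \eqref{eq:p} when $d\geq3$.

\subsection{Main result}

A metric is \textbf{boundedly compact} if its closed balls are compact. We write $A_\e$ for the open Euclidean $\e$-neighborhood of a set $A$.

\begin{theorem}[{\cite[Theorem 1.4]{CHG}}]\label{thm:main}
Let $D_h$ be an exponential metric for which \eqref{eq:p} holds. Fix a boundedly compact length metric $\fd$ on $\R^d$ inducing the Euclidean topology, a locally finite Borel measure $\fm$ on $\R^d$, and $\e,R>0$. Put $\Omega=[-R,R]^d$. The following event has positive probability:
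\[
|D_h(x,y)-\fd(x,y)|<\e\qquad\text{for all }x,y\in\Omega,
\]
and
\[
\fm(A)\leq\mu_h(A_\e)+\e,\qquad \mu_h(A)\leq\fm(A_\e)+\e\qquad\text{for all Borel }A\subset\Omega .
\]
\end{theorem}

Three further hypotheses are made in \cite{CHG}: locality of $D_h$, the bound $\xi<1$, and a finite moment of order greater than $d$ for the $D_h$-diameter of the unit cube. We use none of them. Bounded compactness can also be dropped (Remark~\ref{rem:proper}).

\subsection{Earlier work}

The proof in \cite{CHG} splits $h$ into fine and coarse scales by a white noise decomposition. A shape theorem from first passage percolation shows that the metric of the fine part is nearly Euclidean, and the coarse part is conditioned to be close to a given function. Mass is then inserted by a bump function construction related to one in \cite{BG}. General length metrics are reached through the companion paper \cite{CHG2}, which approximates them by conformally flat Riemannian metrics; see \cite{FO} for earlier work on Riemannian approximation of length metrics. We do not use any result of \cite{CHG} or \cite{CHG2}.

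We do borrow several ideas. Combining Weyl scaling with the Cameron--Martin theorem is standard in LQG \cite[Section 4.1]{DDG}, and the pigeonhole argument over a countable family of functions also appears in \cite{CHG}. Our gain of $r^{p-d}$ in Section~\ref{sec:up} is the counterpart of the factor $\beta^{\gamma/\xi-d}$ there. The use of a graph of geodesics, and the rerouting which makes it finite, are as in \cite[Section 2.1]{CHG2}. The zero-one law is classical \cite{CG,Kal}, and so is the modulus of a path family \cite[Chapter 7]{Hei}. Using Euclidean size to build an admissible weight on an LQG surface is also the starting point of Miller and Tian's computation of the conformal dimension of the Brownian sphere \cite{MT}. To our knowledge, the application of the zero-one law to the modulus and the collapsing construction of Section~\ref{sec:down} are new.

\subsection{Outline}

Section~\ref{sec:prelim} contains notation and two standard facts about Gaussian fields. In Section~\ref{sec:main} we state three propositions and deduce Theorem~\ref{thm:main}. We first choose a weight which gives the right measure, ignoring the metric. We then correct the metric in two moves, each of which barely affects the measure. The first move makes all distances above a small Euclidean scale very large (Section~\ref{sec:up}). The second brings them down to $\fd$ by collapsing finitely many paths to points (Section~\ref{sec:down}).

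\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and collapsed metrics}

Let $D$ be a length metric inducing the Euclidean topology and let $\rho$ be a weight. Since $\rho$ is nearly constant on small balls, $\rho\cdot D$ is again such a metric, and it gives a path $P$ the length $\int_P\rho\,dD$. In particular $\rho'\cdot(\rho\cdot D)=(\rho'\rho)\cdot D$ for any weight $\rho'$. Weyl scaling says that
\begin{equation}\label{eq:weyl}
(D_{h+f},\mu_{h+f})=(\rho\cdot D_h,\ \rho^p\mu_h),\qquad\text{where }\rho=e^{\xi f}.
\end{equation}

For a metric $D$ and a finite family $\K$ of nonempty sets, define the \textbf{collapsed metric}
\begin{equation}\label{eq:collapse}
(D/\K)(x,y)=\min\big\{D(x,K_1)+D(K_1,K_2)+\dots+D(K_m,y)\big\}.
\end{equation}
The minimum is over $m\geq0$ and $K_1,\dots,K_m\in\K$, and the sum is read as $D(x,y)$ when $m=0$. It suffices to consider distinct sets $K_1,\dots,K_m$. The function $D/\K$ is a pseudometric, it is at most $D$, and it vanishes on $K\times K$ for each $K\in\K$. We identify a path with its image when convenient, and we allow constant paths.

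\subsection{The Cameron--Martin property and the zero-one law}

We use the Cameron--Martin theorem \cite[Section 2.4]{Bog} in the following form. Let $Y$ lie in the $L^2$-closure of the variables $(h,\phi)$, and let $f$ be a continuous function with $\E[Y(h,\phi)]=\int f\phi\,dx$ for all $\phi\in C_c^\infty(\R^d)$. Then the law of $h+f$ is the law of $h$ weighted by $e^Y/\E[e^Y]$.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}[(a)]
\item If $f\in C_c^\infty(\R^d)$ and $\int f\,d\sigma=0$, then the law of $h+f$ is absolutely continuous with respect to that of $h$.
\item Let $F$ be a measurable real function such that, for each continuous $f$, a.s.\ $F(h+f)=F(h)$. Then $F(h)$ is a.s.\ constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\int f\phi\,dx=\int f\,d\nu_\phi$. By Plancherel, Cauchy--Schwarz and \eqref{eq:var}, its square is at most $c_d^{-1}\big(\int|\widehat f(\zeta)|^2|\zeta|^d\,d\zeta\big)\operatorname{Var}(h,\phi)$. The Riesz representation theorem now provides $Y$.

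(b) For a test function $\phi$, the variable $Y=(h,\phi)$ corresponds to the shift $f=u-\int u\,d\sigma$, where $u(x)=-\int\log|x-y|\,\nu_\phi(dy)$ is continuous. So each event $E=\{F(h)\leq c\}$ satisfies
\[
\PP[E]=\PP[F(h+f)\leq c]=\E\big[1_E\,e^{(h,\phi)}\big]\big/\E\big[e^{(h,\phi)}\big].
\]
If $\PP[E]>0$, this says that conditioning on $E$ does not change the Laplace functional of $h$, and hence does not change its law. Thus $\PP[E]=\PP[E\mid E]=1$.
\end{proof}

\section{Approximation for a fixed sample of the field}\label{sec:main}

Theorem~\ref{thm:main} will follow from three propositions, of which only the first involves randomness. For a compact set $X\subset\R^d$ and $\delta,H>0$, call a metric $D$ \textbf{$(X,\delta,H)$-large} if
\[
D(x,y)\geq H\qquad\text{for all }x,y\in X\text{ with }|x-y|\geq\delta .
\]

\begin{prop}\label{prop:large}
Almost surely, for every compact set $X$ and all $\delta,H,\e>0$, there is a continuous compactly supported $w\geq0$ with $\int w^p\,d\mu_h<\e$ such that $\rho\cdot D_h$ is $(X,\delta,H)$-large for every weight $\rho\geq w$.
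\end{prop}

\begin{prop}\label{prop:paths}
Let $\fd$ and $\Omega$ be as in Theorem~\ref{thm:main}, and let $\e>0$. There are a compact set $X$ and $\delta,H>0$ with the following property. For every $(X,\delta,H)$-large metric $D$ inducing the Euclidean topology, there is a finite family $\K$ of paths such that $|D/\K-\fd|\leq\e$ on $\Omega\times\Omega$.
\end{prop}

\begin{prop}\label{prop:collapse}
Let $D$ be a length metric on $\R^d$ inducing the Euclidean topology. Let $\mu$ be a locally finite measure which vanishes on every line through two points of $\mathbb Q^d$. Let $\K$ be a finite family of paths, and let $a\geq0$ and $\e>0$. Then there is a weight $\rho\leq1$, equal to $1$ outside a compact set, such that
\[
\sup|\rho\cdot D-D/\K|\leq\e,\qquad \mu(\{\rho\neq1\})<\e,\qquad \int\log\rho\,d\sigma=-a .
\]
\end{prop}

The parameter $a$ serves only to restore the normalization of $h$ on $\Sigma$.

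\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming the three propositions]
Partition $\Omega$ into finitely many Borel sets $T_i$, each with nonempty interior and Euclidean diameter less than $\e$. Call a pair $(D,\mu)$ \emph{good} if
\[
\sup_{\Omega\times\Omega}|D-\fd|<\e\qquad\text{and}\qquad\sum_i|\mu(T_i)-\fm(T_i)|<\e .
\]
For $A\subset\Omega$, the union of the sets $T_i$ which meet $A$ lies between $A$ and $A_\e$. It therefore suffices to show that $(D_h,\mu_h)$ is good with positive probability.

\medskip\noindent\emph{Step 1: a shift depending on $h$.}
We show that a.s.\ there is a continuous compactly supported $f$ with $\int f\,d\sigma=0$ such that $(D_{h+f},\mu_{h+f})$ is good. Almost surely, $\mu_h$ vanishes on $\Sigma$ and on all lines through two rational points. Take $X,\delta,H$ from Proposition~\ref{prop:paths} and then $w$ from Proposition~\ref{prop:large}, both with $\e/3$ in place of $\e$.

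Choose continuous functions $\phi_i\geq0$, supported in the interior of $T_i$, with $\int\phi_i\,d\mu_h=1$. Choose a continuous compactly supported $\psi\geq0$ which is zero on $\Sigma$ and positive on $\Omega\setminus\Sigma$. By dominated convergence, $\int_\Omega e^{-s\psi}\,d\mu_h<\e/3$ for some $s>0$. Define a weight $\rho_1$ by
\[
\rho_1^p=e^{-s\psi}+w^p+\sum_i\fm(T_i)\,\phi_i ,
\]
and put $(D_1,\mu_1)=(\rho_1\cdot D_h,\rho_1^p\mu_h)$. Then
\[
\sum_i|\mu_1(T_i)-\fm(T_i)|=\int_\Omega(e^{-s\psi}+w^p)\,d\mu_h<2\e/3 .
\]
Since $\rho_1\geq w$, the metric $D_1$ is $(X,\delta,H)$-large. So there is a finite family of paths $\K$ with $|D_1/\K-\fd|\leq\e/3$ on $\Omega\times\Omega$.

We have $\rho_1\geq1$ on $\Sigma$, so $a:=\int\log\rho_1\,d\sigma\geq0$. Let $\rho_2$ be the weight given by Proposition~\ref{prop:collapse} for $D_1$, $\mu_1$, $\K$, $a$ and $\e/3$. Then $(\rho_2\cdot D_1,\rho_2^p\mu_1)$ is good. Both weights equal $1$ outside a compact set, so by \eqref{eq:weyl} we may take $f=\xi^{-1}\log(\rho_1\rho_2)$.

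\medskip\noindent\emph{Step 2: a deterministic shift.}
Fix a countable set $\mathcal F$ of smooth compactly supported functions with $\sigma$-average zero which is uniformly dense among the continuous ones. By \eqref{eq:weyl}, a good pair stays good under a uniformly small change of $f$. So the function in Step 1 can a.s.\ be taken from $\mathcal F$. Hence, for some deterministic $f\in\mathcal F$, the pair $(D_{h+f},\mu_{h+f})$ is good with positive probability. By Lemma~\ref{lem:gauss}(a), the same is true of $(D_h,\mu_h)$.
\end{proof}

\begin{remark}\label{rem:proper}
The theorem remains true if $\fd$ is not boundedly compact, by the reduction suggested in a footnote of \cite{CHG}. Join each pair of points of a finite $\e$-net of $(\Omega,\fd)$ by a path whose length is within $\e$ of optimal. For small $\e$, some Euclidean ball $B_n(0)$ contains these paths and the $\fd$-neighborhood of $\Omega$ of radius $\e$. Take a weight $\rho\geq1$, equal to $1$ on $B_n(0)$, such that $(\rho\cdot\fd)(\p B_k(0),\p B_{k+1}(0))\geq1$ for all integers $k>n$. Then $\rho\cdot\fd$ is boundedly compact and is within $5\e$ of $\fd$ on $\Omega\times\Omega$.
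\end{remark}

\section{Increasing distances without changing the measure}\label{sec:up}

In this section we prove Proposition~\ref{prop:large}. For $z\in\R^d$ and $r>0$, consider the following version of the $p$-modulus of a shell:
\begin{equation}\label{eq:modulus}
M_{z,r}(h)=\inf_f\ \frac{\mu_{h+f}(B_{3r}(z))}{D_{h+f}(\p B_r(z),\p B_{2r}(z))^p}.
\end{equation}
We take the infimum over polynomials $f$ with rational coefficients, so that it is measurable. By Weyl scaling, the ratio depends only on the restriction of $f$ to $\overline{B_{3r}(z)}$, and it is continuous for the uniform norm there. So we may equally take the infimum over all continuous $f$. Since $p=\gamma/\xi$, the ratio does not change when a constant is added to $f$.

\begin{lemma}\label{lem:modulus}
There is a deterministic $M<\infty$ such that, for each $z$ and $r$, a.s.\ $M_{z,r}(h)=M$.
\end{lemma}

\begin{proof}
Adding a continuous function $g$ to $h$ only reindexes the infimum. So a.s.\ $M_{z,r}(h+g)=M_{z,r}(h)$ for all continuous $g$. The infimum is finite, as we see by taking $f=0$. By Lemma~\ref{lem:gauss}(b), $M_{0,1}(h)$ a.s.\ equals a finite constant $M$. The coordinate change formulas for the metric and the measure give
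\[
M_{z,r}(h)=M_{0,1}\big(h(r\cdot+z)+Q\log r\big).
\]
The field on the right is a copy of $h$ plus a random constant, so the right side is a.s.\ $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Almost surely, $M_{z,r}(h)=M$ for all $r\in\{1/n:n\in\N\}$ and all $z\in\frac rd\Z^d$. Fix such an $r$ with $3r\leq\delta$, and note that the balls $B_r(z)$ for $z\in\frac rd\Z^d$ cover $\R^d$.

For each $z$, choose $f$ for which the ratio in \eqref{eq:modulus} is at most $M+1$, and add a constant to $f$ to make the denominator $1$. Let $w_z$ be $e^{\xi f}$ times a continuous cutoff with values in $[0,1]$ which equals $1$ on $\overline{B_{2r}(z)}$ and is supported in $B_{3r}(z)$. Then
\[
\int w_z^p\,d\mu_h\leq M+1,\qquad\text{and}\qquad\int_Pw_z\,dD_h\geq1
\]
for every rectifiable path $P$ from $B_r(z)$ to $\p B_{2r}(z)$. Let $Z$ be the set of $z\in\frac rd\Z^d$ within distance $\delta+1$ of $X$, and put
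\[
w=\frac{6Hr}{\delta}\,\max_{z\in Z}w_z .
\]
Since $\#Z=O(r^{-d})$, we have $\int w^p\,d\mu_h=O(r^{p-d})$. By \eqref{eq:p}, this is less than $\e$ for small $r$.

Now let $P$ be a rectifiable path from $x\in X$ to a point $y$ with $|x-y|\geq\delta$. Traverse $P$ in steps. In each step, choose a ball $B_r(z)$ containing the current position and follow $P$ until it hits $\p B_{2r}(z)$. During a step the path moves less than $3r$. So at least $\lfloor\delta/(3r)\rfloor\geq\delta/(6r)$ steps are completed, and the centers used in these steps lie in $Z$. Each of them contributes at least $6Hr/\delta$ to $\int_Pw\,dD_h$, so this integral is at least $H$.
\end{proof}

\section{Decreasing distances without changing the measure}\label{sec:down}

This section is deterministic. We first build a graph which records the distances of $\fd$, and then prove Propositions~\ref{prop:paths} and~\ref{prop:collapse}.

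\subsection{A graph of geodesics}

Since $\fd$ is a boundedly compact length metric, any two points are joined by a $\fd$-geodesic \cite[Corollary 2.5.20]{BBI}. A \textbf{geodesic graph} $G$ consists of a finite vertex set $V\subset\R^d$ and finitely many edges. Each edge is a $\fd$-geodesic between two distinct vertices, and its interior meets no vertex and no other edge. For $u,v\in V$, let $\fd_G(u,v)$ be the least total $\fd$-length of a chain of edges from $u$ to $v$.

\begin{lemma}\label{lem:graph}
Let $V_0\subset\R^d$ be a finite set with at least two points, and let $\e>0$. There is a connected geodesic graph $G$, with vertex set $V\supset V_0$ and edges of length at most $\e$, such that
\[
\fd_G=\fd\ \text{ on }V_0\times V_0,\qquad\text{and}\qquad\fd_G(v,V_0)\leq\fd(v,V_0)+2\e\ \text{ for all }v\in V.
\]
\end{lemma}

\begin{proof}
We first show that any geodesic graph can be enlarged by a geodesic between two given vertices. Start with any geodesic $P$ between them. For each edge $e$ in turn which meets $P$, replace the part of $P$ between its first and last visits to $e$ by the arc of $e$ with the same endpoints. This keeps $P$ a geodesic and makes $P\cap e$ connected. Each later replacement deletes one subarc of $P$ and inserts an arc meeting $e$ in at most two points. So in the end $P$ meets the graph in finitely many arcs and points. Make these points and the ends of these arcs into vertices, and add the remaining pieces of $P$ as edges.

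Starting from $V_0$, add a geodesic between each pair of points of $V_0$, and subdivide the edges to have length at most $\e$. Call the result $G_1$. Next add a geodesic from each vertex of $G_1$ to a $\fd$-nearest point of $V_0$, and subdivide again to obtain $G$. The first assertion is clear. If $v\in V$ lies on a geodesic of the second kind, then $\fd_G(v,V_0)=\fd(v,V_0)$. Otherwise $v$ lies on an edge of $G_1$, with an endpoint $u$ say, and $\fd_G(v,V_0)\leq\e+\fd(u,V_0)\leq2\e+\fd(v,V_0)$.
\end{proof}

\subsection{Choosing the paths: proof of Proposition~\ref{prop:paths}}

It is enough to obtain an error $O(\e)$, where the implicit constants depend only on $d$.

Divide $\Omega$ into a grid of at least two congruent closed cubes, each of $\fd$-diameter at most $\e$. Color the cubes with colors $1,\dots,2^d$ according to the parities of their coordinates, so that distinct cubes of the same color are disjoint. Let $V_0$ be the set of centers of the cubes and let $G$ be the graph from Lemma~\ref{lem:graph}. Split each edge at its midpoint into two closed \emph{half-edges}. Put $X=\Omega\cup G$, let $H$ be the $\fd$-diameter of $X$, and choose $\delta>0$ so small that
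\begin{enumerate}[(i)]
\item $\fd(x,y)\leq\e$ whenever $x,y\in X$ and $|x-y|<\delta$;
\item any two disjoint sets among the cubes, half-edges and vertices are at Euclidean distance at least $\delta$.
\end{enumerate}
Let $D$ be an $(X,\delta,H)$-large metric inducing the Euclidean topology. By (i),
\begin{equation}\label{eq:D-lower}
D\geq\fd-\e\qquad\text{on }X\times X .
\end{equation}

We build $\K$ in rounds $0,1,\dots,2^d$, and write $W_c$ for the union of the paths chosen up to and including round $c$. Each path $K$ will lie in $X$ and carry a \emph{label} $v_K\in V$ which is within $\fd$-distance $\e$ of every point of $K$.

\medskip\noindent\emph{Round $0$: the edges.}
For each edge $e$, with endpoints $u$ and $v$, let $A_e$ be the half-edge at $u$. By (ii), $D(v,A_e)\geq H\geq\fd(u,v)$. Follow $e$ from $v$ until the $D$-distance to $A_e$ first equals $\fd(u,v)$, and let $B_e$ be the arc traced out. It lies in the half-edge at $v$, and
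\begin{equation}\label{eq:gap}
D(A_e,B_e)=\fd(u,v).
\end{equation}
Put $A_e$ and $B_e$ into $\K$, with labels $u$ and $v$ respectively. Note that $V\subset W_0$.

\medskip\noindent\emph{Rounds $c=1,\dots,2^d$: the cubes.}
For each cube $S$ of color $c$, choose a finite $\e$-net of $S$ for the metric $D$. From each net point $z$ with $D(z,W_{c-1})>3\e$, move in a straight line towards the center of $S$ until the $D$-distance to $W_{c-1}$ first equals $3\e$. This happens because the center belongs to $W_0$. Put the resulting segment into $\K$, labeled by the center of $S$.

\medskip\noindent\emph{Lower bound.}
We claim that
\begin{equation}\label{eq:labels}
D(K,K')\geq\fd(v_K,v_{K'})\qquad\text{for all }K,K'\in\K .
\end{equation}
If $K$ and $K'$ are at Euclidean distance at least $\delta$, then $D(K,K')\geq H$, which suffices. Otherwise $\fd(v_K,v_{K'})\leq3\e$ by (i), and there are three cases.
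\begin{itemize}
\item The paths come from different rounds. Then $D(K,K')\geq3\e$ by construction.
\item Both come from the same round $c\geq1$. By (ii) their cubes intersect. So the cubes coincide and the labels are equal.
\item Both come from round $0$. By (ii) their half-edges intersect. So either the labels are equal, or $\{K,K'\}=\{A_e,B_e\}$ for an edge $e$ and \eqref{eq:gap} applies.
\end{itemize}
This proves \eqref{eq:labels}. By \eqref{eq:D-lower}, we also have $D(x,K)\geq\fd(x,v_K)-2\e$ for $x\in X$ and $K\in\K$. Insert these bounds into \eqref{eq:collapse} and use the triangle inequality for $\fd$. Writing $D'=D/\K$, we get
\begin{equation}\label{eq:lower}
D'\geq\fd-4\e\qquad\text{on }X\times X .
\end{equation}

\medskip\noindent\emph{Upper bound.}
By \eqref{eq:gap}, $D'\leq\fd_G$ on $V\times V$. Each path of round $0$ contains a vertex, and each path of round $c\geq1$ is at $D$-distance $3\e$ from $W_{c-1}$. By induction, every point of $W_c$ is within $D'$-distance $3c\e$ of $V$. Each net point of round $c$ either lies in $W_c$ or is within $D$-distance $3\e$ of $W_{c-1}$. So every $x\in\Omega$ has a vertex $v$ with $D'(x,v)=O(\e)$.

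By \eqref{eq:lower}, $\fd(x,v)=O(\e)$. Hence $\fd(v,V_0)=O(\e)$, and Lemma~\ref{lem:graph} gives $\fd_G(v,V_0)=O(\e)$. Thus there is $x'\in V_0$ with $D'(x,x')=O(\e)$, and $\fd(x,x')=O(\e)$ by \eqref{eq:lower} again. For $y\in\Omega$, choose $y'\in V_0$ in the same way. Then
\[
D'(x,y)\leq\fd_G(x',y')+O(\e)=\fd(x',y')+O(\e)\leq\fd(x,y)+O(\e).
\]
Together with \eqref{eq:lower}, this proves the proposition. \qed

\subsection{Collapsing by a weight: proof of Proposition~\ref{prop:collapse}}

Add to $\K$ the constant path at $e_1=(1,0,\dots,0)\in\Sigma$. This does not change $D/\K$. Let $n=\#\K$ and $t=\e/(4n)$. For $K\in\K$ put $U_K=\{x:D(x,K)<t\}$, and let $U$ be the union of these open sets.

\medskip\noindent\emph{The weight.}
For each $K\in\K$, choose a polygonal path $P_K\subset U_K$ with rational vertices, consecutive ones distinct, which comes within $D$-distance $t$ of every point of $K$. It visits $\Sigma$ only finitely many times. Remove short open arcs around these visits, with $D$-diameters summing to at most $t$. What remains of all the paths $P_K$ is a finite union $L$ of closed segments, with $L\subset U\setminus\Sigma$ and $\mu(L\cup\{e_1\})=0$.

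Choose a bounded open set $O$ with $L\cup\{e_1\}\subset O\subset U$ and $\mu(O)<\e$. Choose continuous functions $\psi,\psi_0\geq0$ supported in $O$ such that $\psi=1$ on a neighborhood of $L$, $\psi=0$ on $\Sigma$, and $\int\psi_0\,d\sigma=1$. For $s>0$, put
\[
\rho=\exp(-s\psi-a\psi_0).
\]
Then $\rho\leq1$, $\rho=1$ outside $O$, and $\int\log\rho\,d\sigma=-a$. It remains to compare $\rho\cdot D$ with $D/\K$ when $s$ is large.

\medskip\noindent\emph{Upper bound.}
Cover $L$ by finitely many open $D$-balls contained in $\{\psi=1\}$. Since $D$ is a length metric, the $(\rho\cdot D)$-diameter of each ball tends to $0$ as $s\to\infty$. By connectedness, so does that of each segment of $L$. As $\rho\cdot D\leq D$, for large $s$ each $P_K$ has $(\rho\cdot D)$-diameter at most $2t$, and so each $K$ has $(\rho\cdot D)$-diameter at most $4t$. By \eqref{eq:collapse} and the triangle inequality,
\[
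\rho\cdot D\leq D/\K+4nt=D/\K+\e .
\]

\medskip\noindent\emph{Lower bound.}
Let $\mathcal U=\{U_K:K\in\K\}$. By \eqref{eq:collapse}, $D/\mathcal U\geq D/\K-2nt$. Fix $x\in\R^d$. The function $(D/\mathcal U)(x,\cdot)$ is $1$-Lipschitz for $D$ and is locally constant on $U$. Integrating its derivative along a rectifiable path $P$ from $x$ to $y$, parametrized by $D$-length, gives
\[
(D/\mathcal U)(x,y)\leq\int_P1_{\R^d\setminus U}\,dD\leq\int_P\rho\,dD .
\]
Hence $\rho\cdot D\geq D/\K-2nt\geq D/\K-\e$. \qed

\end{document}
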